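\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\vu}{v^{\uparrow}}
\newcommand{\vd}{v^{\downarrow}}
\newcommand{\Uq}{U_q(\mathfrak{sl}_2)}

\title[A product formula on dual canonical bases]
{A short proof of the product formula on the dual canonical bases
of a coideal subalgebra in $U_q(\mathfrak{sl}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shigechi described the dual canonical bases of a coideal subalgebra of $\Uq$ by diagrams,
and found a product formula for the components of the top eigenvector of its generator.
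We give short proofs of both results.
The eigenvector is a pure tensor, so its components satisfy a recurrence in the number of
tensor factors. They are also invariant under $q\mapsto q^{-1}$, so one equation of the
recurrence determines two components at once.
This reduces the product formula to a single identity for hook lengths.
As an application, we prove the conjectured sum rule for the components at $q=1$.
\end{abstract}

\maketitle

\section{Introduction}

Tensor products of finite-dimensional representations of a quantum group carry canonical
bases, constructed by Lusztig~\cite[Chapter 27]{Lus93}.
For $\Uq$, Frenkel and Khovanov~\cite{FK97} expressed the dual bases by arcs and projectors.
Bao and Wang~\cite{BW18} defined canonical bases for certain quantum symmetric pairs and
related them to Kazhdan--Lusztig theory of type B.

In~\cite{Shi14}, Shigechi studied the coideal subalgebra of $\Uq$ generated by
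$Y=F+q^{-1}KE+K$. He identified its dual canonical bases with diagrams, using Schur duality
and the Kazhdan--Lusztig bases of~\cite{Shi14KL}, and computed the action and the
eigenvalues of $Y$. The paper culminates in a product formula for every component of the
eigenvector $\Psi$ with the largest eigenvalue at $q=1$ \cite[Theorem 6.21]{Shi14}.
Its proof solves the eigenvalue equations for five special families of diagrams and then for
two general ones, with the help of two summation identities.
Versions with a boundary parameter appear in~\cite{Shi14TL}.
Related product formulas count Dyck tilings~\cite{Kim12} and ballot tilings~\cite{Shi17},
and the eigenspaces of the coideal generator are studied through Jones--Wenzl projectors of
types B and D in~\cite{SW24}.

In this paper, we prove the product formula for all tensor products and all diagrams
(Theorem~\ref{thm-main}) by one induction.
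We expand the pure tensor $\Psi$ one factor at a time, and we use only those equations of
the resulting recurrence in which the right-hand part of the diagram does not change.
Each of them contains two unknown components, in the combination
$\Psi_{w}-q^{-j}\Psi_{w'}$ with $j>0$.
Since the components are bar-invariant, the equation determines both.
We also prove the statements on which the formula rests: the action of $Y$, its eigenvalues,
and the description of the basis. The last of these becomes a few lines, with no use of
Hecke algebras. Finally, we prove the sum rule stated in \cite[Conjecture 6.31]{Shi14}.

Several ingredients come from earlier work, although we prove them again.
The diagrams and the pure tensor are from~\cite{Shi14} (for the latter, see also
\cite[Theorem 2.6]{SW24}), and Lemma~\ref{lem-pieri} is the calculation used in the proof of
\cite[Theorem 6.9]{Shi14}.
Lemma~\ref{lem-hook} refines \cite[Lemma A.1]{Shi14}, which is its antisymmetric part under
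$q\mapsto q^{-1}$.
Our extra boundary letter turns the diagrams into the type D cup diagrams of~\cite{LS13}.
Coefficients of Jones--Wenzl projectors are computed one strand at a time in~\cite{Mor15}.
In~\cite{Shi14}, bar-invariance of $\Psi$ is deduced from the product formula; the point of
the present proof is to argue in the opposite direction.

Section~\ref{sec-qg} fixes the notation.
Section~\ref{sec-cb} treats the diagrams and the dual canonical bases.
Section~\ref{sec-eig} contains the eigenvalues, the product formula and the sum rule.
In Appendix~\ref{sec-app}, we translate our form of the formula into the notation
of~\cite{Shi14}.

\section{\texorpdfstring{Quantum group $\Uq$ and a coideal subalgebra}
{Quantum group Uq(sl2) and a coideal subalgebra}}
\label{sec-qg}

\subsection{Representations}
We work over $\mathbb{C}(q)$, with the bar involution $\bar q=q^{-1}$.
Put $[k]=(q^k-q^{-k})/(q-q^{-1})$, $[k]!=\prod_{i=1}^k[i]$ and $[2k]!!=\prod_{i=1}^k[2i]$.
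The only identity for quantum integers that we need is
\begin{equation}\label{eq-add}
[k+l]=q^{l}[k]+q^{-k}[l].
\end{equation}
The generators $E,F,K^{\pm1}$ of $\Uq$ act on tensor products through
\[
\Delta(E)=E\otimes K^{-1}+1\otimes E,\qquad
\Delta(F)=F\otimes1+K\otimes F,\qquad \Delta(K)=K\otimes K.
\]
The irreducible module $V_m$ has the basis $v^m,v^{m-2},\ldots,v^{-m}$, with
\[
Kv^k=q^kv^k,\qquad Ev^k=[(m-k)/2]\,v^{k+2},\qquad Fv^k=[(m+k)/2]\,v^{k-2}.
\]
We write $V=V_1$, $\vu=v^1$ and $\vd=v^{-1}$.
The vector $\vd\otimes\vu-q^{-1}\vu\otimes\vd$ spans a trivial submodule of $V\otimes V$.
The projection $\pi_m:V^{\otimes m}\to V_m$ is the module homomorphism
\[
\pi_m(v^{\kappa_1}\otimes\cdots\otimes v^{\kappa_m})
=q^{-\#\{i<j\,:\,\kappa_i<\kappa_j\}}\,v^{\kappa_1+\cdots+\kappa_m},\qquad \kappa_i=\pm1
\]
(cf.~\cite{FK97}). It kills this trivial vector placed in any two adjacent factors.

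Fix positive integers $\mathbf{m}=(m_1,\ldots,m_d)$ with sum $N$. Set
$V_{\mathbf m}=V_{m_1}\otimes\cdots\otimes V_{m_d}$,
$\pi=\pi_{m_1}\otimes\cdots\otimes\pi_{m_d}$ and
$v^{\mathbf k}=v^{k_1}\otimes\cdots\otimes v^{k_d}$.

\subsection{Coideal subalgebra}
The element $Y=F+q^{-1}KE+K$ satisfies $\Delta(Y)=K\otimes Y+(F+q^{-1}KE)\otimes1$.
Thus $Y=1$ on $V^{\otimes0}=\mathbb{C}(q)$, and for $z\in V^{\otimes N}$,
\begin{equation}\label{eq-Y}
\begin{aligned}
Y(\vu\otimes z)&=\vd\otimes z+q\,\vu\otimes Yz,\\
Y(\vd\otimes z)&=\vu\otimes z+q^{-1}\vd\otimes Yz.
\end{aligned}
\end{equation}

The next two facts enter the definition of the dual canonical basis.
They are used only in Theorem~\ref{thm-basis}.
The bar involution of $\Uq$ fixes $E,F$ and inverts $K,q$.
\begin{enumerate}
\item (\cite[Section 27.3]{Lus93}) Each $V_{\mathbf m}$ has an antilinear involution $\psi$
with $\psi(gz)=\bar g\,\psi(z)$ for $g\in\Uq$. On $V_m$ it fixes every $v^k$.
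For any splitting of the tensor product into two parts, $\psi=\Theta\circ(\psi\otimes\psi)$,
where the quasi-$R$-matrix has the form $\Theta=1+\sum_{k\ge1}a_kE^k\otimes F^k$ with
$a_k\in\mathbb{C}(q)$.
\item (\cite[Sections 2 and 4]{BW18}, with $E$ and $F$ exchanged by the anti-involution
fixing $K$) There is a unique series $\Upsilon=1+\sum_{k\ge1}b_kE^k$ with
$b_k\in\mathbb{C}(q)$ and $Y\Upsilon=\Upsilon\bar Y$.
Hence $\psi^\iota:=\Upsilon\circ\psi$ commutes with $Y$.
\end{enumerate}
Write $\mathbf l>\mathbf k$ if $\mathbf l\ne\mathbf k$ and
$l_1+\cdots+l_j\ge k_1+\cdots+k_j$ for all $j$.
As in~\cite{Shi14}, the \emph{dual canonical basis} of $V_{\mathbf m}$ consists of the
$\psi^\iota$-invariant vectors
\begin{equation}\label{eq-tri}
v^{k_1}\spadesuit\cdots\spadesuit v^{k_d}\in
v^{\mathbf k}+\sum_{\mathbf l>\mathbf k}q^{-1}\mathbb{Z}[q^{-1}]\,v^{\mathbf l}.
\end{equation}
There is at most one such basis, since $q^{-1}\mathbb{Z}[q^{-1}]$ has no non-zero
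bar-invariant element.

\section{Dual canonical bases}
\label{sec-cb}

\subsection{Diagrams}
Let $W_N$ be the set of words of length $N+1$ in the letters $\up,\dn$ which end with $\dn$.
We call this last letter the \emph{boundary letter}. We draw arcs on $w\in W_N$ in two steps.
\begin{enumerate}[(A)]
\item Match the letters as brackets, with $\dn$ opening and $\up$ closing.
Join each matched pair by a \emph{solid arc}.
\item Join the unmatched letters $\dn$ in consecutive pairs by \emph{dashed arcs}, starting
from the right.
\end{enumerate}
An arc $A$ with ends in positions $i<j$ has \emph{size} $m_A=(j-i+1)/2$. It is \emph{outer} if
no arc encloses it. All dashed arcs are outer.
A letter which is not an end of an arc is a \emph{ray}.
From left to right, the rays are some letters $\up$ followed by at most one $\dn$.

Let $r=r(w)$ be the number of rays. For $1\le i\le r$, let $w^{(i)}$ be $w$ with its $i$-th
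ray reversed. By convention, \emph{reversing the boundary letter does not change the word}.
Rules (A) and (B) give the following.
\begin{enumerate}[(R1)]
\item If $i<r$, then $w^{(i)}$ has the arcs of $w$ and one more, joining the rays $i$ and
$i+1$. The new arc is solid if the ray $i+1$ is $\up$, and dashed if it is $\dn$.
\item The word $w^{(r)}$ has the same arcs as $w$, and $(w^{(r)})^{(r)}=w$.
\end{enumerate}

We define a vector $D(w)\in V^{\otimes N}$. Place $\vu$ or $\vd$ at each ray, according to
its letter. At the two ends of each solid or dashed arc place, respectively,
\begin{equation}\label{eq-arcs}
\vd\otimes\vu-q^{-1}\vu\otimes\vd\qquad\text{or}\qquad
\vd\otimes\vd-q^{-1}\vu\otimes\vu .
\end{equation}
Then remove the last tensor factor by the linear map $\vu,\vd\mapsto1$.
These are the diagrams of~\cite{Shi14}: a dashed arc ending at the boundary letter gives the
vector $\vd-q^{-1}\vu$, which is drawn there as a down arrow with a star.
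The $D(w)$ are unitriangular with respect to the standard basis, so they form a basis of
$V^{\otimes N}$.

\begin{example}\label{ex-word}
The word $w=\up\dn\up\up\dn\dn\up\dn\in W_7$ has the diagram
\[
\begin{tikzpicture}[xscale=0.6,yscale=0.6]
\foreach \x in {1,3,4,7} \draw (\x,0.4) node {$\uparrow$};
\foreach \x in {2,5,6,8} \draw (\x,0.4) node {$\downarrow$};
\draw (1,0)--(1,-1) (4,0)--(4,-1);
\draw (2,0)..controls(2,-0.7)and(3,-0.7)..(3,0);
\draw (6,0)..controls(6,-0.7)and(7,-0.7)..(7,0);
\draw[dashed,thick] (5,0)..controls(5,-1.4)and(8,-1.4)..(8,0);
\end{tikzpicture}
\]
We have $r(w)=2$, $w^{(1)}=\dn\dn\up\up\dn\dn\up\dn$ and $w^{(2)}=\up\dn\up\dn\dn\dn\up\dn$.
\end{example}

\begin{lemma}\label{lem-pieri}
For $w\in W_N$, we have $\vu\otimes D(w)=D(\up w)$ and
\[
\vd\otimes D(w)=D(\dn w)+\sum_{i=1}^{r(w)}q^{-i}D(\up w^{(i)}).
\]
\end{lemma}
\begin{proof}
The first identity is clear, and so is the second if $r=r(w)$ is zero.
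Otherwise, give the new factor the number $0$ and the rays the numbers $1,\ldots,r$.
By \eqref{eq-arcs}, a letter $\dn$ followed by a second letter equals an arc, plus $q^{-1}$
times the same pair with both letters reversed.
Apply this to the pairs $(0,1),(1,2),\ldots,(r-1,r)$ in turn, each time in the term without a
new arc. By (R1), the new arcs give $D(\dn w)$ and $q^{-i}D(\up w^{(i)})$ for $1\le i<r$.
By (R2), the term left at the end is $q^{-r}D(\up w^{(r)})$.
\end{proof}

\subsection{\texorpdfstring{Action of $Y$}{Action of Y}}
\begin{prop}[{\cite[Theorem 6.9]{Shi14}}]\label{prop-Y}
For $w\in W_N$, we have $YD(w)=\sum_{i=1}^{r(w)}[i]\,D(w^{(i)})$.
\end{prop}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial.
Inserting a solid arc in two adjacent positions is a module homomorphism, and it commutes
with the reversal of rays. So we may assume that $w$ has no factor $\dn\up$.

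If $w=\up w'$, then \eqref{eq-Y} and Lemma~\ref{lem-pieri} give
\[
YD(w)=D(\dn w')+\sum_{i=1}^{r(w')}(q^{-i}+q[i])\,D(\up {w'}^{(i)}).
\]
This is the claim, since $q^{-i}+q[i]=[i+1]$.

Otherwise $w=\dn^{N+1}$. Put $z=D(\dn^N)$.
If $N$ is even, then $D(w)=\vd\otimes z$ and $Yz=0$, so $YD(w)=\vu\otimes z=D(w^{(1)})$.
If $N$ is odd, then $D(w)=\vd\otimes z-q^{-1}\vu\otimes z'$ with $z'=D((\dn^N)^{(1)})$.
By induction $Yz=z'$ and $Yz'=z$, so \eqref{eq-Y} gives $YD(w)=0$, as required.
\end{proof}

\subsection{Identification of the basis}
Cut the first $N$ letters of $w\in W_N$ into segments of lengths $m_1,\ldots,m_d$.
We call $w$ \emph{admissible} if no solid arc has both ends in one segment, that is, if every
segment has the form $\up\cdots\up\dn\cdots\dn$.
In this case, let $k_j$ be the number of $\up$ minus the number of $\dn$ in the $j$-th segment.
The map $w\mapsto v^{\mathbf k}$ is a bijection from the admissible words to the standard
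basis of $V_{\mathbf m}$.

\begin{theorem}[{\cite[Theorem 4.7]{Shi14}}]\label{thm-basis}
If $w$ is admissible, then $\pi D(w)=v^{k_1}\spadesuit\cdots\spadesuit v^{k_d}$.
Otherwise $\pi D(w)=0$.
\end{theorem}
\begin{proof}
If $w$ is not admissible, some segment contains an arc $\dn\up$, which $\pi$ kills.
Let $w$ be admissible. Choosing the second term of \eqref{eq-arcs} at an arc contributes
$-q^{-1}$, lowers no partial sum of the weights, and raises the partial sum at the end of
the segment where the arc begins. So $\pi D(w)$ has the form \eqref{eq-tri}, and it remains to
prove invariance.

Let $\varphi$ be the antilinear map of $V^{\otimes N}$ which fixes every $D(w)$.
By Proposition~\ref{prop-Y} it commutes with $Y$, and
$\varphi(\vu\otimes z)=\vu\otimes\varphi(z)$.
The map $\psi^\iota$ has the same two properties. Indeed, $E\vu=0$ implies that
$\Theta$ fixes $\vu\otimes z$ and that $\Upsilon(\vu\otimes z)=\vu\otimes\Upsilon z$.
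The two maps agree for $N=0$, and
\[
\vd\otimes z=Y(\vu\otimes z)-q\,\vu\otimes Yz .
\]
Hence $\varphi=\psi^\iota$ for all $N$, by induction.

Finally, $\psi\pi_m\psi$ and $\pi_m$ are module homomorphisms which agree on
$(\vu)^{\otimes m}$. They are equal, because $V_m$ occurs once in $V^{\otimes m}$.
Tensor products of module homomorphisms commute with $\Theta$ and $\Upsilon$.
Therefore $\pi$ commutes with $\psi^\iota$, and $\pi D(w)$ is invariant.
\end{proof}

\section{\texorpdfstring{Eigensystem of $Y$}{Eigensystem of Y}}
\label{sec-eig}

\subsection{Eigenvalues}
Put $j(w)=-r(w)$ if $w$ has a ray $\dn$ other than the boundary letter, and $j(w)=r(w)$
otherwise.

\begin{theorem}[{\cite[Theorem 6.11]{Shi14}}]\label{thm-eig}
The operator $Y$ on $V_{\mathbf m}$ is diagonalizable. Its eigenvalues, with multiplicities,
are the numbers $[j(w)]$ for admissible $w$. In particular, $[N+1]$ is a simple eigenvalue,
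and it is the largest at $q=1$.
\end{theorem}
\begin{proof}
Filter $V_{\mathbf m}$ by the spans of the $\pi D(w)$ with $r(w)\le r$.
By Proposition~\ref{prop-Y}, (R1) and (R2), $Y$ preserves the filtration. It acts on the
$r$-th quotient by zero if $r=0$, and otherwise by $[r]$ times the involution
$w\mapsto w^{(r)}$ of admissible words.
A fixed word, whose last ray is the boundary letter, contributes the eigenvalue $[r]$.
An orbit of two words contributes $[r]$ and $[-r]$.
The quotients are diagonalizable with disjoint spectra, so $Y$ is diagonalizable.
Only $w=\up^N\dn$ has $N+1$ rays.
\end{proof}

\subsection{A recurrence for the eigenvector}
Define $\Psi^{(0)}=1$ and
\begin{equation}\label{eq-pure}
\Psi^{(N+1)}=(\vd+q^{N+1}\vu)\otimes\Psi^{(N)}.
\end{equation}
By \eqref{eq-add}, we have $q^{N+1}+q^{-1}[N+1]=[N+2]=q^{-N-1}+q[N+1]$.
So \eqref{eq-Y} gives $Y\Psi^{(N)}=[N+1]\Psi^{(N)}$, by induction.
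Write $\Psi^{(N)}=\sum_{w\in W_N}\Psi_wD(w)$.
Substituting Lemma~\ref{lem-pieri} in \eqref{eq-pure}, we obtain, for $w\in W_N$,
\begin{align}
\Psi_{\dn w}&=\Psi_w,\label{eq-rec1}\\
\Psi_{\up w}&=q^{N+1}\Psi_w+\sum_{(y,i)\,:\,y^{(i)}=w}q^{-i}\Psi_{y}.\label{eq-rec2}
\end{align}
In particular, $\Psi_w\in\mathbb{N}[q,q^{-1}]$ and $\Psi_{\dn\cdots\dn}=1$.

By Theorems~\ref{thm-basis} and~\ref{thm-eig}, $\Psi:=\pi\Psi^{(N)}$ is the unique
eigenvector of $Y$ in $V_{\mathbf m}$ with eigenvalue $[N+1]$ whose component at
$(-m_1,\ldots,-m_d)$ is $1$. This is the normalization of~\cite{Shi14}.
Its components in the dual canonical basis are the $\Psi_w$ with $w$ admissible.
Thus it suffices to compute $\Psi_w$ for all words $w$.

In the basis $D(w)$ of $V^{\otimes N}$, the matrix of $Y$ is bar-invariant.
So are the simple eigenvalue $[N+1]$ and the component $\Psi_{\dn\cdots\dn}=1$. Hence
\begin{equation}\label{eq-bar}
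\overline{\Psi_w}=\Psi_w .
\end{equation}

\subsection{The product formula}
A word $x$ in $\up,\dn$ is a \emph{ballot word} if rule (A) matches all its letters $\dn$.
We call its unmatched letters $\up$ rays, as before.
The \emph{hook length} $h$ of a letter $\up$ of $x$ is the size of its arc if it is matched.
For a ray, $h$ is the number of letters $\up$ up to and including that ray. Define
\[
H(x)=\prod_{\up\text{ in }x}[h]^{-1}.
\]

A word $\sigma$ is \emph{closed} if it is empty, or if it lies in some $W_N$ and has no rays.
Let $A_1,\ldots,A_s$ be its outer arcs from right to left, and put
$p_k=m_{A_1}+\cdots+m_{A_k}$. Define
\[
G(\sigma)=\prod_{A\text{ solid}}\frac1{[m_A]}\ \prod_{k=1}^{s}\frac1{[2p_k]}\
\prod_{k\,:\,A_k\text{ solid}}[p_{k-1}+p_k],
\]
where the first product runs over all solid arcs of $\sigma$.

A word in $W_N$ which is not closed can be cut at its last ray. This writes it uniquely as
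$x\dn\sigma$ or $x\up\sigma$, with $x$ a ballot word and $\sigma$ closed.
If $\sigma$ is empty, that ray is the boundary letter. Following our convention, we then read
$x\up\sigma$ as $x\dn$. We also set $\Psi_\emptyset=1$.

\begin{theorem}[Product formula, {\cite[Theorem 6.21]{Shi14}}]\label{thm-main}
Let $\sigma$ be a closed word of length $2p$, and let $x$ be a ballot word with $u$ letters
$\up$. Then
\begin{align}
\Psi_\sigma&=[2p]!!\,G(\sigma),\label{eq-main0}\\
\Psi_{x\dn\sigma}&=[2p+2u]!!\,H(x)\,G(\sigma),\label{eq-main1}\\
\Psi_{x\up\sigma}&=\frac{[2p+u+1]}{[u+1]}\,\Psi_{x\dn\sigma}.\label{eq-main2}
\end{align}
\end{theorem}

\begin{example}
In Example~\ref{ex-word}, we have $w=x\up\sigma$ with $x=\up\dn\up$ and $\sigma=\dn\dn\up\dn$.
Here $u=p=2$, $H(x)=1$ and $G(\sigma)=[4]^{-1}$, so $\Psi_w=[2][6][7][8]/[3]$.
\end{example}

The proof requires one lemma.
For an outer arc $A$ of a ballot word $x$, let $n_A$ be the number of rays to the left of $A$.
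Let $x_A$ be the ballot word obtained by reversing the left end of $A$, so that both ends of
$A$ become rays.

\begin{lemma}\label{lem-hook}
If a ballot word $x$ has $u$ letters $\up$ and $a$ arcs, then
\[
H(\up x)-\sum_{A\text{ outer}}q^{-n_A-1}H(x_A)=\frac{q^{a}H(x)}{[u+1]}.
\]
\end{lemma}
\begin{proof}
Both sides are $1$ for the empty word. Every other ballot word arises by appending a ray or
an outer arc to a shorter ballot word $x$, for which we assume the identity.
Appending a ray divides both sides by $[u+2]$.

Now let $y=x\dn\beta\up$, where $\beta$ is fully matched and the new outer arc has size $m$.
Each old term on the left is multiplied by $H(y)/H(x)=H(\beta)/[m]$.
Since $x$ has $u-a$ rays, the new arc contributes
\[
q^{a-u-1}H(x\up\beta\up)=\frac{q^{a-u-1}[m]\,H(y)}{[u+1][u+m+1]}.
\]
By \eqref{eq-add}, the left-hand side for $y$ is therefore
\[
\frac{q^aH(y)}{[u+1]}\left(1-\frac{q^{-u-1}[m]}{[u+m+1]}\right)
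=\frac{q^{a+m}H(y)}{[u+m+1]}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $\sigma$, and put $C_u=\Psi_\sigma\prod_{i=1}^u[2p+2i]$.
We prove by induction on the length of $x$ that
\begin{equation}\label{eq-ind}
\Psi_{x\dn\sigma}=C_u\,H(x),
\end{equation}
and we obtain \eqref{eq-main2} along the way.
For empty $x$, \eqref{eq-ind} follows from \eqref{eq-rec1}.
Assume it for all ballot words of length $\ell$, and let $x$ be one of them, with $u$ letters
$\up$, $a$ arcs and $n=u-a$ rays.
Every ballot word of length $\ell+1$ is of the form $\dn x$ (with $n\ge1$) or $\up x$.

In $\dn x$, the first ray of $x$ closes an arc whose size is the hook length of that ray.
So $H(\dn x)=H(x)$, and \eqref{eq-ind} for $\dn x$ follows from \eqref{eq-rec1}.

For $\up x$, we use \eqref{eq-rec2} at $w=x\dn\sigma$, where $N+1=u+a+2p+1$.
Let us list the pairs $(y,i)$ with $y^{(i)}=w$.
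If $i=r(y)$, then (R2) gives $(y,i)=(x\up\sigma,\,n+1)$.
If $i<r(y)$, then the arc created in (R1) is solid and lies to the left of the ray $\dn$ of
$w$, because creating a dashed arc leaves no ray $\dn$.
So these pairs are $(x_A\dn\sigma,\,n_A+1)$, with $A$ an outer arc of $x$.
Each $x_A$ has length $\ell$ and $u+1$ letters $\up$.
The induction hypothesis, Lemma~\ref{lem-hook} and \eqref{eq-add} now give, in this order,
\begin{align*}
\Psi_{\up x\dn\sigma}-q^{-n-1}\Psi_{x\up\sigma}
&=q^{u+a+2p+1}C_uH(x)+C_{u+1}\sum_{A\text{ outer}}q^{-n_A-1}H(x_A)\\
&=C_{u+1}H(\up x)+q^aC_uH(x)\left(q^{u+2p+1}-\frac{[2p+2u+2]}{[u+1]}\right)\\
&=C_{u+1}H(\up x)-q^{-n-1}\,\frac{[2p+u+1]}{[u+1]}\,C_uH(x).
\end{align*}
In other words, $\delta=q^{-n-1}\delta'$, where
\[
\delta=\Psi_{\up x\dn\sigma}-C_{u+1}H(\up x),\qquad
\delta'=\Psi_{x\up\sigma}-\frac{[2p+u+1]}{[u+1]}\,C_uH(x).
\]
Both are bar-invariant by \eqref{eq-bar}, so we also have $\delta=q^{n+1}\delta'$.
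Hence $\delta=\delta'=0$. This is \eqref{eq-ind} for $\up x$ and \eqref{eq-main2} for $x$,
and the induction is complete.

It remains to prove \eqref{eq-main0}, which turns \eqref{eq-ind} into \eqref{eq-main1}.
It is trivial for empty $\sigma$. Otherwise, let the leftmost outer arc have size $m$ and
interior $\beta$, and let $\sigma'$ be the closed word to its right, of length $2p'=2p-2m$.
We assume \eqref{eq-main0} for $\sigma'$.
If the arc is dashed, then \eqref{eq-rec1} and \eqref{eq-ind} give
\[
\Psi_\sigma=\Psi_{\beta\dn\sigma'}=[2p-2]!!\,H(\beta)\,G(\sigma')=[2p]!!\,G(\sigma).
\]
If it is solid, then $\Psi_\sigma=\Psi_{\beta\up\sigma'}$, and \eqref{eq-main2} supplies the
additional factor $[p'+p]/[m]$ which $G(\sigma)$ requires.
\end{proof}

\subsection{Sum rule}
Let $c_1=1$, $c_2=3$ and $c_n=2c_{n-1}+(2n-2)c_{n-2}$. This is the sequence A000902
of~\cite{OEIS}. The following is \cite[Conjecture 6.31]{Shi14}; we do not know of an
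earlier proof.

\begin{theorem}
At $q=1$, we have $\sum_{w\in W_N}\Psi_w=c_{N+1}$.
\end{theorem}
\begin{proof}
Put $q=1$ and $f_N(t)=\sum_{w\in W_N}\Psi_w\,t^{r(w)}$, so that $f_0=t$.
If $w$ has $r$ rays, then the expansion of $(\vd+\vu)\otimes D(w)$ in Lemma~\ref{lem-pieri}
has two terms with $r+1$ rays and $r$ terms with $r-1$ rays, and no others.
Hence $f_{N+1}=2tf_N+f_N'$, and so $f_N=\frac12e^{-t^2}(d/dt)^{N+1}e^{t^2}$.
The Leibniz rule gives $f_N=2tf_{N-1}+2Nf_{N-2}$ for $N\ge2$.
Since $f_0(1)=1$ and $f_1(1)=3$, we obtain $f_N(1)=c_{N+1}$.
\end{proof}

\appendix
\section{Comparison with the original formula}
\label{sec-app}

In \cite[Theorem 6.21]{Shi14}, the component is written as
\begin{equation}\label{eq-orig}
\prod_{A\in S}[m_A]^{-1}\cdot N_5N_6N_7N_8N_9N_{10},
\end{equation}
where $S$ is the set of solid arcs. We check that this is the expression in
Theorem~\ref{thm-main}, using the symbols of \cite[Section 6.4]{Shi14}.
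One misprint must be corrected: the denominator of $N_5$ is $[N_3+1]$, not $[N_3]$.
The printed denominator can vanish, and \cite[Example 6.20]{Shi14}, where $N_3=3$, uses the
correct value $N_5=[19]/[4]$.

Let $w$ be $\sigma$, $x\dn\sigma$ or $x\up\sigma$, and let $J=\{k: A_k\text{ is dashed}\}$.
If $\sigma$ is not empty, the star is the left end of $A_1$, the set $S_R$ consists of the
$p_1-1$ arcs inside $A_1$, and $T=\{A_k:k\in J,\ k\ge2\}$.
Put $t=N-N_2$. Then $t=p-1$ if $w=\sigma$, and $t=p+u$ otherwise.

\begin{enumerate}
\item The enumeration defining $N_{10}$ uses the labels $1,\ldots,t$, and a ray $\up$ receives
its hook length $h$. The product $N_{10}$ omits exactly the labels of these rays.
In $N_9$, the number $d_4$ attached to $A_k$ is $p_k$.
Since $q^i+q^{-i}=[2i]/[i]$,
\[
N_9N_{10}=[2t]!!\prod_{\text{rays }\up}\frac1{[h]}\ \prod_{k\in J}\frac{[p_k]}{[2p_k]}.
\]
If $\sigma$ is empty, then $N_5=\cdots=N_8=1$, and \eqref{eq-orig} is \eqref{eq-main1}.
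From now on, $\sigma$ is not empty.

\item The product $N_6$ runs over the solid $A_k$, for which $1+d_{1,A_k}=2p_{k-1}$. Thus
\[
N_6=\prod_{k\notin J}\frac{[p_{k-1}+p_k]}{[2p_k]}.
\]

\item For $A\in S_R^+$, the number $d_{2,A}$ is one more than the total size of the preceding
arcs of $S_R^+$. Hence $\prod_{A\in S_R^+}[d_{2,A}+c]/[d_{2,A}+m_A+c]=[c+1]/[c+p_1]$ for all
$c\ge0$. The numbers $c_B$ for $B\in S_M$ are distinct, and they fill $\{0,\ldots,N_3\}$ except
for the values $p_k-p_1$ with $k\in J$. Thus
\[
N_7=\prod_{k\in J}\frac{[p_k-p_1+1]}{[p_k]}.
\]

\item For $A_k\in T$, we have $d_{3,A_k}+m_{A_k}=p_k-p_1+1$.
If $w$ has no ray $\dn$, then $N_8$ omits the leftmost arc of $T$, whose factor is the
$[N_3+1]^{-1}$ in $N_5$ (this factor is $1$ if $T$ is empty). Thus
\[
N_5N_8=\nu\prod_{k\in J}\frac1{[p_k-p_1+1]}.
\]
Here $\nu=1$ for $w=x\dn\sigma$, $\nu=[N_4]=[2p+u+1]$ for $w=x\up\sigma$, and
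$\nu=[N_4]=[2p]$ for $w=\sigma$.
\end{enumerate}

Multiplying, we find that \eqref{eq-orig} equals
\[
\nu\,[2t]!!\prod_{A\in S}\frac1{[m_A]}\ \prod_{\text{rays }\up}\frac1{[h]}\
\prod_{k=1}^s\frac1{[2p_k]}\ \prod_{k\notin J}[p_{k-1}+p_k].
\]
This is \eqref{eq-main0} for $w=\sigma$ and \eqref{eq-main1} for $w=x\dn\sigma$.
For $w=x\up\sigma$ it is \eqref{eq-main2}, because the last ray has $h=u+1$.

\end{document}
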